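\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\D}{\mathbb D}
\newcommand{\Kb}{\overline K}
\newcommand{\Xb}{\overline X}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\res}{res}
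\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\title[Selmer sections and sets of positive density]{Selmer sections are determined by their reductions on any set of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a hyperbolic curve over a number field $K$. We prove that two nonconjugate noncuspidal Selmer sections of $X$ have the same reduction only at a set of places of $K$ of density zero. We also prove that a noncuspidal Selmer section reduces to a cusp only at a set of places of $K$ of density zero. Porowski had proved both statements for the places that split completely in an unspecified finite extension of $K$. As an application, Kim's conjecture for a set of primes of positive upper density implies the Selmer section conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a hyperbolic curve over a number field $K$, with smooth compactification $\Xb$ and fundamental exact sequence
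\[
1\to\Delta_X\to\Pi_X\to G_K\to 1 .
\]
Places are always finite, and conjugacy of sections means $\Delta_X$-conjugacy. A section is \emph{geometric} if it comes from a rational point of $X$, and \emph{cuspidal} if its image lies in a decomposition group of a rational cusp. The point or cusp is its \emph{support}. A section $s$ is \emph{Selmer} if its restriction to $G_{K_v}$ is geometric or cuspidal for every place $v$. We then write $s_v\in\Xb(K_v)$ for the support of this restriction, and $\bar s_v$ for its reduction in a fixed proper model of $\Xb$.

For Selmer sections $s,t$ and a finite closed subscheme $Z\subset\Xb$, put
\[
\Omega(s,t)=\{v:\bar s_v=\bar t_v\},\qquad
\Omega(s,Z)=\{v:\bar s_v\text{ lies in the closure of }Z\},
\]
and $\Omega_s=\Omega(s,\Xb\smallsetminus X)$. Up to finite sets, these do not depend on the model. The section conjecture predicts that $\Omega(s,t)$ and $\Omega_s$ are finite when $s,t$ are noncuspidal and nonconjugate.

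\subsection*{Previous results}
Building on \cite{Po24}, Porowski proved the following two statements, which we shall use.
\begin{itemize}
\item[(P1)] Two noncuspidal Selmer sections $s,t$ are conjugate if $\Omega(s,t)$ has density one \cite[Thm.~1.1]{Po25}.
\item[(P2)] A section that is cuspidal at a set of places of density one is cuspidal \cite[Thm.~2.2]{Po25}.
\end{itemize}
A set of places has \emph{strongly positive density} if its preimage in every finite extension of $K$ has positive upper density. For noncuspidal $s$, the set $\Omega_s$ does not have strongly positive density \cite[Thm.~1.2]{Po25}. The best previous form of (P1) is \cite[Thm.~7.1]{Po26}, where density one is weakened to strongly positive density. That paper also gives examples of sets of density zero on which reduction is injective. Earlier, Stix \cite[Thm.~B]{St15} showed that $\Omega_s$ has density zero for noncuspidal birationally liftable sections over certain fields, including $\Q$. Stoll \cite[Thm.~3.11]{Sto} treated $\Omega(s,Z)$ for proper curves under a density one hypothesis.

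The results on strongly positive density control the places that split completely in some finite Galois extension $L/K$ depending on the sections. They bound the upper densities of $\Omega(s,t)$ and $\Omega_s$ only by $1-1/[L:K]$. For example, over $\Q$ they allow two different Selmer sections to agree at every prime $p\equiv3\pmod 4$.

\subsection*{New results}
A \emph{Chebotarev set} is the set of places unramified in a finite Galois extension $L/K$ whose Frobenius class lies in a given conjugation-stable subset $C\subset\Gal(L/K)$. Its density is $|C|/[L:K]$.

\begin{definition}
A set of places is \emph{negligible} if, for every $\varepsilon>0$, all but finitely many of its elements lie in a Chebotarev set of density less than $\varepsilon$.
\end{definition}

A negligible set has natural and Dirichlet density zero. The converse is false. A set that meets every infinite Chebotarev subset of $\{p\equiv3\bmod4\}$ infinitely often is not negligible, and such a set can be arbitrarily sparse.

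\begin{mainthm}\label{thmA}
Let $s,t$ be Selmer sections of $X$. If $\Omega(s,t)$ is not negligible, for instance if it has positive upper density, then either $s$ and $t$ are conjugate, or they are both cuspidal with the same support.
\end{mainthm}

\begin{mainthm}\label{thmB}
Let $s$ be a Selmer section of $X$ and $Z\subset\Xb$ a finite closed subscheme. If $\Omega(s,Z)$ is not negligible, then $s$ is geometric or cuspidal with support in $Z(K)$. In particular, if $s$ is noncuspidal then $\Omega_s$ has density zero among the places of $K$.
\end{mainthm}

Thus both exceptional sets have the density predicted by the section conjecture. We do not prove that they are finite. Applications are given in Section~\ref{s:app}.

\subsection*{Method}
As in \cite{St15,BS,Po25}, we pull back the cohomology of families of curves along sections. Separating points by the toric ranks of the fibres of a family, with the help of resolution of nonsingularities, is the method of \cite{Po26}.

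The difficulty is that a field extension can destroy positive density. So we cannot enlarge $K$ to make a monodromy group connected, and we cannot enlarge $K$ to define a separating family. We deal with the first problem in Proposition~\ref{p:toric}: agreement of characteristic polynomials on \emph{any} component of the monodromy group forces all toric ranks to agree. We deal with the second by the following theorem. The fibres of a family of curves may be disconnected, and ``almost every $g$'' refers to Haar measure.

\begin{mainthm}\label{thmC}
Let $X/K$ be a proper hyperbolic curve such that $\Pi_X\to G_K$ has a section. Let $w$ be a place of good reduction, and let $x_1,x_2\in X(K_w)$ have distinct reductions in the smooth model. For almost every $g\in G_K$ there exist a finite extension $F/K$ with $g\in G_F$, a place $w'\mid w$ of $F$, and a smooth proper family of curves $\mathcal C\to X_F$ whose fibres at $x_1,x_2\in X(F_{w'})$ have different toric ranks.
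\end{mainthm}

\section{Negligible sets}

For a set $\Omega$ of places of $K$, let $\Lim\Omega$ be the set of $g\in G_K$ such that, for every open normal subgroup $U\subset G_K$, the coset $gU$ contains Frobenius elements of infinitely many $v\in\Omega$.

\begin{lemma}\label{l:negl}
\textup{(a)} Subsets and finite unions of negligible sets are negligible.

\textup{(b)} Let $F/K$ be finite and $\Omega'$ a negligible set of places of $F$. Then the set of places $v$ of $K$ lying below some $u\in\Omega'$ with $F_u=K_v$ is negligible.

\textup{(c)} If $\Lim\Omega$ has measure zero, then $\Omega$ is negligible.
\end{lemma}

\begin{proof}
Part (a) is clear.

(b) Suppose that $\Omega'$ is contained, up to a finite set, in the Chebotarev set of $C\subset\Gal(L/F)$. Enlarge $L$ so that it is Galois over $K$. If $F_u=K_v$, a Frobenius element at $u$ is one at $v$. The set $C$ has at most $[F:K]$ conjugates under $\Gal(L/K)$. Their union defines a Chebotarev set of $K$ of density at most $|C|/[L:F]$.

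(c) Let $C_L\subset\Gal(L/K)$ consist of the elements that are Frobenius elements for infinitely many $v\in\Omega$. Up to a finite set, $\Omega$ lies in the Chebotarev set of $C_L$. As $L$ increases to $\Kb$, the preimages of the $C_L$ in $G_K$ decrease to $\Lim\Omega$. So their measures tend to zero.
\end{proof}

\section{Characteristic polynomials and toric ranks}

The \emph{toric rank} $r(A)$ of an abelian variety over a $p$-adic field is the dimension of the toric part of its reduction over a finite extension where it is semistable. For a smooth proper curve $C$ we put $r(C)=r(\Pic^0C)$. This is the first Betti number of the geometric dual graph of any semistable model \cite[\S9.2]{BLR}.

\begin{proposition}\label{p:toric}
Let $F$ be a number field, $\lambda$ a prime, and $V_1,V_2$ continuous representations of $G_F$ over $\Q_\lambda$. Suppose that, for every place $v$, the restriction $V_i|_{G_{F_v}}$ is the $\lambda$-adic $H^1$ of an abelian variety $A_{i,v}/F_v$, and that $A_{i,v}$ has good reduction for all but finitely many $v$. If the closed set
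\[
E=\{g\in G_F:\det(T-g\mid V_1)=\det(T-g\mid V_2)\}
\]
has positive measure, then $r(A_{1,w})=r(A_{2,w})$ for every place $w\nmid\lambda$.
\end{proposition}

\begin{proof}
Put $W_i=V_i^{\mathrm{ss}}\otimes\overline\Q_\lambda$. Let $G$ be the Zariski closure of the image of $G_F$ in $\GL(W_1)\times\GL(W_2)$. Its identity component $G^0$ is reductive. Write its Lie algebra as $\mathfrak g=\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ central and $\mathfrak s$ semisimple. Let $\beta_i(x,y)=\tr(xy\mid W_i)$.

\emph{Step 1: the two characteristic polynomials agree on a component of $G$.} This is the standard argument of \cite{Se81,Raj}. The image of $E$ is an analytic subset of positive measure in the image of $G_F$, which is a compact $\lambda$-adic Lie group. It therefore contains a coset of an open subgroup. The Zariski closure of this coset contains a component of $G$.

\emph{Step 2: $\beta_1=\beta_2$ on $\mathfrak s$.} Fix a maximal torus of $G^0$ and a Borel subgroup containing it. All such pairs are conjugate under $G^0$, so the component found in Step~1 contains an element $\gamma$ normalizing both.

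The forms $\beta_i$ are $G$-invariant. Hence distinct simple ideals of $\mathfrak s$ are orthogonal for $\beta_i$. Moreover, on the sum $\mathfrak s'$ of a $\gamma$-orbit of simple ideals we have $\beta_i=c_i\kappa$, where $\kappa$ is the Killing form and $c_i$ is a constant. It suffices to show that $c_1=c_2$.

Let $\varrho\colon\mathbb G_m\to G^0$ be the sum of the positive coroots of $\mathfrak s'$. Since $\gamma$ permutes these coroots, it commutes with $\varrho$. Thus
\[
\det(T-\gamma\varrho(z)\mid W_i)=\prod_j(T-\alpha_{ij}z^{k_{ij}}),\qquad \alpha_{ij}\ne0,
\]
where the $k_{ij}$ are the weights of $\varrho$ on $W_i$. These two polynomials agree for all $z$, so the two multisets of weights agree. For $x=d\varrho(1)\in\mathfrak s'$ we get
\[
c_1\kappa(x,x)=\sum_jk_{1j}^2=\sum_jk_{2j}^2=c_2\kappa(x,x).
\]
Here $\kappa(x,x)$ is a sum of squares of integers, not all zero. So $c_1=c_2$.

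\emph{Step 3: weights.} Let $v\nmid\lambda$, and let $\Phi_v\in G$ be the image of a lift of geometric Frobenius. Its eigenvalues on $W_i$ are Weil numbers of weights $0$, $1$ and $2$, and each of the weights $0$ and $2$ occurs $r(A_{i,v})$ times \cite[Exp.~IX]{SGA7}.

The Zariski closure of the group generated by the semisimple part of $\Phi_v$ is a diagonalizable subgroup of $G$. Its character group is the multiplicative group generated by the eigenvalues. The weight is a homomorphism from this group to $\Z$, so it defines a cocharacter of $G^0$. (This observation goes back to Deligne and Serre.) The derivative $\omega_v\in\mathfrak g$ of the cocharacter acts by $k$ on the part of weight $k$. Choose $v_0\nmid\lambda$ at which both abelian varieties have good reduction. Then $\omega_{v_0}$ is the identity. So $x_w=\omega_w-\omega_{v_0}$ lies in $\mathfrak g$, and
\begin{equation}\label{e:beta}
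\beta_i(x_w,x_w)=2r(A_{i,w}).
\end{equation}

\emph{Step 4: $x_w\in\mathfrak s$.} Let $G_{F'}$ be the preimage of $G^0$, and let $W$ be an irreducible $G^0$-summand of $W_1$ or $W_2$. The character $\det W$ of $G_{F'}$ is Hodge--Tate at all places above $\lambda$, because $V_1$ and $V_2$ are. It is therefore locally algebraic and comes from an algebraic Hecke character \cite[Ch.~III, \S\S1--2]{Se68}. Consequently its Frobenius values have the same weight at all places not above $\lambda$. At a place above $v$ this weight is $\tr(\omega_v\mid W)$. Hence $\tr(x_w\mid W)=0$.

Now $\mathfrak s$ has trace zero on each $W$, and $\mathfrak z$ acts on each $W$ by scalars. Since $W_1\oplus W_2$ is faithful, the $\mathfrak z$-component of $x_w$ is zero. Step~2 and \eqref{e:beta} finish the proof.
\end{proof}

\section{Random Galois elements and lines of torsion points}\label{s:random}

Let $A/K$ be an abelian variety. Let $S_\ell$ be the normal subgroup of the image of $G_K$ in $\GL(A[\ell])$ generated by its elements of order $\ell$. There is a bound $\ell_0\ge5$ such that the following hold for primes $\ell>\ell_0$.

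\begin{itemize}
\item[(F1)] $A[\ell]$ is a semisimple $G_K$-module (Faltings; see \cite{Fal,Zar}). By Clifford's theorem it is a semisimple $S_\ell$-module.
\item[(F2)] The image of $G_K$ in $\prod_{\ell>\ell_0}\GL(A[\ell])$ contains $\prod_{\ell>\ell_0}S_\ell$. Indeed, by Serre \cite{Se13} there is a finite Galois extension $L/K$ such that the image of $G_L$ is the product of its images in the factors. The $\ell$-th of these contains $S_\ell$ if $\ell>[L:K]$.
\item[(F3)] Let $\mathbf S_\ell$ be the connected algebraic group over $\F_\ell$ generated by the unipotent one-parameter subgroups $t\mapsto x^t$, for $x\in S_\ell$ of order $\ell$. Then $S_\ell=\mathbf S_\ell(\F_\ell)^+$, where $+$ denotes the subgroup generated by elements of order $\ell$ (Nori \cite[Thm.~B]{Nori}).
\end{itemize}
The group $\mathbf S_\ell$ is normalized by $G_K$. For large $\ell$ it has the same invariant subspaces as $S_\ell$. So it is reductive by (F1), and hence semisimple. By the theory of finite groups of Lie type, $S_\ell$ is the image of the $\F_\ell$-points of the simply connected cover of $\mathbf S_\ell$, and it is perfect. Its image in the adjoint group is the product of the nonabelian simple groups $\mathbf H(\F_\ell)^+$, where $\mathbf H$ runs over the $\F_\ell$-simple factors of the adjoint group.

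For squarefree $N$ put $S_N=\prod_{\ell\mid N}S_\ell$. Given lines $a_\ell\subset A[\ell]$, put $a_N=\bigoplus_{\ell\mid N}a_\ell$.

\begin{proposition}\label{p:lines}
For all large $\ell$, let $a_\ell\subset A[\ell]$ be a line that is not $S_\ell$-stable. Almost every $g\in G_K$ has the following property. For every family of lines $b_\ell\neq a_\ell$ and every bound $B$, there are a squarefree $N$ with all prime factors greater than $B$, and an $h\in S_N$, such that
\[
g^kha_N\neq hb_N\qquad\text{for all }k\in\Z.
\]
\end{proposition}

For $g\in G_K$, consider the set of lines $O_\ell=\langle g\rangle S_\ell\, a_\ell$. Let $\overline S_\ell$ be the permutation group induced on it by $S_\ell$. This is a nontrivial quotient of $S_\ell$, and it depends only on the coset $gS_\ell$. Let $o_\ell(g)$ be the order of the automorphism of $\overline S_\ell$ given by conjugation by $g$.

\begin{lemma}\label{l:order}
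For almost every $g$, every prime power $q$ divides $o_\ell(g)$ for infinitely many $\ell$.
\end{lemma}

\begin{proof}
Fix $q$, and let $\ell$ be a large prime with $\ell\equiv1\pmod{2q\,(2\dim A)!}$. Write $S=S_\ell$, and fix a coset $g_0S$ in the Galois image. Call $g\in g_0S$ \emph{good} if $q\mid o_\ell(g)$. We show that the proportion of good elements is at least a positive constant depending only on $\dim A$. By (F2), these events for different $\ell$ are independent on each coset of $\prod S_\ell$. The lemma then follows from the second Borel--Cantelli lemma and Fubini's theorem.

Since $S$ is perfect, $\overline S_\ell$ remains nontrivial after dividing by the image of the centre of $S$. The resulting quotient is $\mathbf G(\F_\ell)^+$, where $\mathbf G$ is a nontrivial $g_0$-stable product of $\F_\ell$-simple factors of the adjoint group of $\mathbf S_\ell$. Its absolute rank $j$ satisfies $1\le j\le2\dim A$.

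Let $\mathcal B$ be the set of Borel subgroups of $\mathbf G$ defined over $\F_\ell$. It is nonempty, and $S$ acts transitively on it. By the Bruhat decomposition, the number of $S$-orbits on $\mathcal B\times\mathcal B$ is at most the order of the Weyl group. This is at most a constant $c$ depending only on $\dim A$. Let $f(g)$ be the number of fixed points of $g$ on $\mathcal B$. By the coset form of Burnside's lemma, the mean of $f^2$ over $g_0S$ is the number of $g_0$-stable $S$-orbits on $\mathcal B\times\mathcal B$. So this mean is at most $c$.

Fix $\mathbf B\in\mathcal B$, with unipotent radical $\mathbf U$ and stabilizer $S_{\mathbf B}\subset S$. The group $\mathbf U^{\mathrm{ab}}(\F_\ell)$ is a quotient of $\mathbf U(\F_\ell)\subset\mathbf G(\F_\ell)^+$, and is an $\F_\ell$-vector space of dimension $j$. For $g\in\langle g_0\rangle S$ stabilizing $\mathbf B$, let $\delta(g)\in\F_\ell^\times$ be its determinant on this space. If $g\in g_0S$, the order of $\delta(g)$ divides $o_\ell(g)$.

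Choose a maximal torus of $\mathbf B$ over $\F_\ell$, and let $\varrho$ be the sum of the positive coroots. It is defined over $\F_\ell$ and lifts to the simply connected cover. So for $z\in\F_\ell^\times$ the element $\varrho(z)$ comes from $S_{\mathbf B}$. It acts on $\mathbf U^{\mathrm{ab}}$ by $z^2$. Thus $\delta(S_{\mathbf B})$ contains all $2j$-th powers, and hence an element of order $q$.

The elements of $\F_\ell^\times$ whose order is not divisible by $q$ form a subgroup, and this subgroup does not contain $\delta(S_{\mathbf B})$. The elements of $g_0S$ that stabilize $\mathbf B$ form a coset of $S_{\mathbf B}$. So at least half of them are good. Summing over $\mathbf B$, the mean of $f\cdot1_{\mathrm{good}}$ over $g_0S$ is at least $1/2$. By Cauchy--Schwarz, the proportion of good elements is at least $1/(4c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lines}]
Let $g$ be as in Lemma~\ref{l:order}. We may enlarge $B$, and all primes $\ell$ below are greater than $B$. Suppose that for every squarefree product $N$ of such primes and every $h\in S_N$ there is a $k$ with $g^kha_N=hb_N$.

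Fix a prime $\ell_1>B$, and let $m_1$ be the order of $g$ on $A[\ell_1]$. Choose a squarefree multiple $N_1$ of $\ell_1$ such that $m_1$ divides the least common multiple of the $o_\ell(g)$, $\ell\mid N_1$. Let $m_2$ be the order of $g$ on $A[N_1]$.

If a prime power $q$ divides $o_\ell(g)$, then some cycle of $g$ on $O_\ell$ has length divisible by $q$. Every cycle meets $S_\ell a_\ell$. Using one new prime for each prime power dividing $m_2$, we find $N_2$ coprime to $N_1$ and $h_2\in S_{N_2}$ such that the $g$-orbit of $h_2a_{N_2}$ has length divisible by $m_2$. The integers $k$ with $g^kh_2a_{N_2}=h_2b_{N_2}$ are then all congruent modulo $m_2$ to a single integer $k_0$.

Apply our supposition to $N_1N_2$ and $(h_1,h_2)$, with $h_1\in S_{N_1}$ arbitrary. We obtain
\[
g^{k_0}ha_\ell=hb_\ell\qquad\text{for all }\ell\mid N_1\text{ and all }h\in S_\ell .
\]
For $u,h\in S_\ell$ and $i\in\Z$, it follows that
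\[
g^{k_0}u\,(g^iha_\ell)=g^ig^{k_0}(g^{-i}ug^i)ha_\ell=ug^ihb_\ell=ug^{k_0}(g^iha_\ell).
\]
So $g^{k_0}$ commutes with $S_\ell$ on $O_\ell$, which means $o_\ell(g)\mid k_0$. This holds for all $\ell\mid N_1$, so $m_1\mid k_0$. Hence $b_{\ell_1}=g^{k_0}a_{\ell_1}=a_{\ell_1}$, a contradiction.
\end{proof}

\section{A cover with distinct vanishing cycles}

In this section and the next we work under the hypotheses of Theorem~\ref{thmC}. Let $p$ be the residue characteristic of $w$. Fix an embedding $K_w\subset\Cp$ and a compatible embedding $\iota\colon\Kb\to\Cp$. Analytic spaces are Berkovich spaces over $\Cp$. Let $\xi\in X^{\an}$ be the point that reduces to the generic point of the smooth special fibre. The components of $X^{\an}\smallsetminus\{\xi\}$ are the open residue discs. Let $\D$ be the one containing $x_1$. By hypothesis $x_2\notin\D$.

\subsection*{Tame covers}
Let $Y/\Cp$ be a smooth proper connected curve of genus at least $2$, and let $\Sigma\subset Y(\Cp)$ be finite. The dual graph $\Gamma(Y,\Sigma)$ of the stable marked model, taken without legs, embeds in $Y^{\an}$. The complement of its vertex set is a disjoint union of open discs and of open annuli $\mathcal A_e$, one for each edge $e$. Edges are open, and $e$ is the skeleton of $\mathcal A_e$. Put $\Gamma(Y)=\Gamma(Y,\varnothing)$. The graph $\Gamma(Y,\Sigma)$ is obtained from $\Gamma(Y)$ by subdividing at the retractions of the points of $\Sigma$ and attaching trees. We use two standard facts.

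\begin{itemize}
\item[(T1)] A finite \'etale cover with monodromy group of order prime to $p$ is trivial over an open disc. Over an open annulus or punctured disc with coordinate $u$, it is a disjoint union of Kummer covers $T^m=u$ \cite[\S6.3]{Ber}. Consequently, let $C\to Y$ be a finite cover with $C$ smooth, \'etale outside $\Sigma$, with monodromy group of order prime to $p$. Then $C$ has a semistable model whose dual graph is the preimage of $\Gamma(Y,\Sigma)$. Its vertices are the preimages of the vertices, and each edge maps homeomorphically onto an edge.
\item[(T2)] Let $\ell\ne p$, and let $\mathcal Y$ be the special fibre of the stable model of $Y$. Orient the edges of $\Gamma(Y)$. A $\mu_\ell$-torsor on $Y$ has the form $T^\ell=u^k$ on $\mathcal A_e$, and we write $\res_e$ for the resulting linear form $k\bmod\ell$. There is an exact sequence
\[
0\to\Pic^0(\mathcal Y)[\ell]\to H^1(Y,\mu_\ell)\xrightarrow{(\res_e)_e}H_1(\Gamma(Y),\F_\ell)\to0;
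\]
see \cite[Exp.~IX, \S12]{SGA7} and \cite{Sai}.
\end{itemize}

For $N$ prime to $p$, let $Y_N\to Y$ be the maximal abelian \'etale cover of exponent $N$, and let $H_N$ be its group. Let $D_{y,N}\subset H_N$ be the decomposition group of $y\in Y^{\an}$. For a prime $\ell\neq p$, the subspace $D_{y,\ell}$ is the annihilator of the $\mu_\ell$-torsors that split at $y$. Therefore:
\begin{itemize}
\item[(D1)] If $y\notin\Gamma(Y)$, then $D_{y,\ell}=0$, since $y$ lies in an open disc.
\item[(D2)] If $y$ lies in an edge $e$ of $\Gamma(Y)$, then $D_{y,\ell}$ is the annihilator of $\ker(\res_e)$.
\item[(D3)] If $y$ is a vertex of positive genus, then $\dim D_{y,\ell}\ge2$.
\end{itemize}
For (D3), let $C_y$ be the normalization of the corresponding component of $\mathcal Y$. The map $\Pic^0(\mathcal Y)[\ell]\to\Pic^0(C_y)[\ell]$ is onto, and a torsor with nonzero image does not split at $y$.

\subsection*{The cover}
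We use Tamagawa's resolution of nonsingularities \cite[Thm.~0.2]{Tam} in the following form. Given a proper hyperbolic curve over $\overline\Q_p$ and a closed point of its stable reduction, there is a connected finite \'etale cover whose stable reduction has a node above that point.

\begin{lemma}\label{l:cover}
There is a characteristic open subgroup $\Delta_Y\subset\Delta_X$ such that the corresponding geometric cover $\pi\colon Y\to X$ and the graph $\Gamma=\Gamma(Y)$ satisfy:
\begin{enumerate}
\item[(i)] every vertex has positive genus;
\item[(ii)] for any edges $e,e'$, the endpoints of $e$ are joined by a path using neither $e$ nor $e'$;
\item[(iii)] some edge $e_0$ has an endpoint above $\xi$ and satisfies $\pi(\mathcal A_{e_0})\subset\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Tamagawa's theorem to the reduction of $x_1$. We get a cover $Y^{(0)}$ whose graph meets the preimage of $\D$. Let $Y^{(1)}$ be a characteristic cover of $X$ dominating it. There is a characteristic cover $Y^{(2)}\to Y^{(1)}$ of degree prime to $p$ all of whose vertices have positive genus; this is the existence of sturdy covers \cite[Rem.~1.1.5]{Moc}. Choose a prime $m\ge5$ different from $p$, and let $Y=(Y^{(2)})_m$. By (T1), the preimage of $\Gamma(Y^{(2)})$ is the graph of a semistable model of $Y$. Its vertices have positive genus, so this model is stable and (i) holds.

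For (ii), let $e$ have endpoints $y,y'$. The abelian group $\Gal(Y/Y^{(2)})$ acts on $\Gamma$ without inverting edges. By (D2) and (D3) for $Y^{(2)}$, the stabilizer of $e$ has index at least $m\ge5$ in the stabilizers of $y$ and of $y'$. So we can choose $\gamma$ fixing $y$ with $\gamma e\notin\{e,e'\}$. We can then choose $\gamma'$ fixing $y'$ with $\gamma'e,\ \gamma\gamma'e\notin\{e,e'\}$, since this excludes at most four cosets. As $\gamma$ and $\gamma'$ commute, the required path is
\[
y\ \xrightarrow{\ \gamma e\ }\ \gamma y'\ \xrightarrow{\ \gamma\gamma'e\ }\ \gamma'y\ \xrightarrow{\ \gamma'e\ }\ y'.
\]

For (iii), note that the image of $\Gamma$ contains $\Gamma(Y^{(0)})$. Indeed, the quotient of the stable model of $Y$ by $\Gal(Y/Y^{(0)})$ is a semistable model of $Y^{(0)}$, and smooth points map to smooth points \cite[Prop.~10.3.48]{Liu}. So $\Gamma$ meets $\pi^{-1}(\D)$, and some component of $\Gamma\smallsetminus\pi^{-1}(\xi)$ maps into $\D$. The points above $\xi$ have positive genus and are therefore vertices. As $\Gamma$ is connected, this component contains an edge $e_0$ with an endpoint above $\xi$. The annulus $\mathcal A_{e_0}$ is connected and misses $\pi^{-1}(\xi)$, so it maps into $\D$.
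\end{proof}

Fix a section $s_0$ of $\Pi_X\to G_K$. The open subgroup $\Pi_Y=\Delta_Y\rtimes s_0(G_K)$ defines a model of $Y$ over $K$. Let $J$ be its Jacobian, so that $H_N=J[N]$ as a $G_K$-module. We have a surjection
\begin{equation}\label{e:affine}
\Pi_Y\twoheadrightarrow H_N\rtimes G_K .
\end{equation}
The affine action of the right side on $H_N$ gives a model of $Y_N$ over $K$.

By Lemma~\ref{l:cover}(ii), every edge $e$ occurs with coefficient $1$ in an integral cycle, and this cycle can be chosen to avoid any given edge $e'\ne e$. By (T2) and (D2), for each $\ell\neq p$ the decomposition groups of the edges of $\Gamma$ are therefore \emph{pairwise distinct lines} in $J[\ell]$. Let $a_\ell$ be the line belonging to $e_0$. We use the notation of Section~\ref{s:random} with $A=J$.

\begin{lemma}\label{l:moves}
For all large $\ell$, the line $a_\ell$ is not $S_\ell$-stable.
\end{lemma}

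\begin{proof}
Let $I$ be the inertia group of a finite extension of $K_w$ over which $Y$ has stable reduction. It acts unipotently of level at most two on $J[\ell]$, so its image lies in $S_\ell$. Suppose that $\ell$ divides neither $p$ nor the order of the component group of the N\'eron model. Then
\[
H^1(Y_{\Kb},\mu_\ell)^I=J[\ell]^I=\Pic^0(\mathcal Y)[\ell];
\]
see \cite[Exp.~IX]{SGA7} and \cite[\S9.7]{BLR}. By (T2), $\res_{e_0}$ vanishes on the $S_\ell$-invariant vectors.

If $a_\ell$ were $S_\ell$-stable, then $\res_{e_0}$ would be an eigenvector for $S_\ell$. Since $S_\ell$ is generated by elements of order $\ell$, it would be invariant. But a nonzero invariant linear form on a semisimple module cannot vanish on all invariant vectors. This contradicts (F1).
\end{proof}

\section{Proof of Theorem~\ref{thmC}}

\subsection*{Step 1: a Kodaira--Parshin family}
Let $n$ be an odd prime. We construct a finite morphism $\mathcal P\to X\times X$ over $K$ with the following properties. It is smooth and proper over the first factor. For each geometric point $x$ of that factor, the cover $\mathcal P_x\to X$ is \'etale outside $x$, has ramification index $n$ at all points above $x$, and has an $n$-group as its monodromy group.

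Let $U$ be the complement of the diagonal in $X\times X$. The kernel of the map $\pi_1(U)\to\pi_1(X)$ given by the first projection is the geometric fundamental group $\Delta'$ of $X\smallsetminus\{x\}$ \cite[Prop.~2.7]{St05}. Let $\Delta'/R$ be its largest quotient of exponent $n$ and nilpotency class at most two. An inertia generator at $x$ is a product of commutators $\prod_i[\alpha_i,\beta_i]$ of free generators. Mapping to the Heisenberg group of order $n^3$ shows that it has order $n$ in $\Delta'/R$.

The subgroup $R$ is normal in $\pi_1(U)$, and $\Delta'/R$ is finite. So there is an open normal subgroup of $\pi_1(U)$ whose intersection with $\Delta'$ is $R$. Let $\mathcal P$ be the normalization of $X\times X$ in the corresponding cover. By Abhyankar's lemma, \'etale locally above the diagonal it is obtained by extracting an $n$-th root of an equation of the diagonal. Hence it is smooth over the first factor and has the stated properties. Let $d$ be its degree over $X\times X$.

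\subsection*{Step 2: a nonzero contribution from the edge $e_0$}
Put $\Sigma=\pi^{-1}\{x_1,x_2\}$ and $\Gamma^+=\Gamma(Y,\Sigma)$. A \emph{cell} is a vertex or an edge of $\Gamma^+$. We shall choose an odd prime $n\ne p$ and a curve $Y'\in\{Y,Y_n\}$. The covers
\[
C_i=\mathcal P_{x_i}\times_XY'\longrightarrow Y\qquad(i=1,2)
\]
are \'etale outside $\Sigma$, and their monodromy groups are $n$-groups. By (T1), the number of points of $C_i^{\an}$ above a point of a cell $c$ depends only on $c$. Call it $m_i(c)$, and put
\[
\varepsilon_c=(-1)^{\dim c}\bigl(m_1(c)-m_2(c)\bigr).
\]
We claim that $n$ and $Y'$ can be chosen so that
\begin{equation}\label{e:nonzero}
\sum_{c\subset e_0}\varepsilon_c\neq0 .
\end{equation}

Identify $\D$ with $\{|z|<1\}$ so that $z(x_1)=0$. Let $u$ be a coordinate on $\mathcal A_{e_0}$, and consider the function $f=z\circ\pi$ on this annulus. By (T1), the pullback of $\mathcal P_{x_2}$ to $\mathcal A_{e_0}$ is trivial of degree $d$. The pullback of $\mathcal P_{x_1}$ consists of $d/n$ copies of $T^n=f$.

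\emph{Case 1: $f$ has no zero.} Then $f=\alpha u^k(1+\eta)$, with $\alpha$ a constant and $|\eta|<1$. We have $|f|<1$, while $|f|$ tends to $1$ at an end of $e_0$ above $\xi$. So $k\ne0$. Choose $n\nmid k$ and $Y'=Y$. The edge $e_0$ is a single cell, with $m_1(e_0)=d/n$ and $m_2(e_0)=d$. This gives \eqref{e:nonzero}.

\emph{Case 2: $f$ has a zero.} It has at most $\deg\pi$ zeros, counted with multiplicity. Choose $n>\deg\pi$ and $Y'=Y_n$. Since $a_n\neq0$, the preimage of $\mathcal A_{e_0}$ in $Y_n$ consists of some number $j$ of copies of the cover $\tilde u^{\,n}=u$. So $m_2(c)=jd$ for all $c\subset e_0$.

The edge $e_0$ is subdivided at the retractions of the zeros of $f$. On each resulting subannulus, $f$ has the form $\alpha u^k(1+\eta)$ and becomes an $n$-th power on $Y_n$. So $m_1(c)=jd$ for the edges $c\subset e_0$. At a subdividing vertex $c$, rescale $u$ and $f$ to have absolute value $1$. The reduction of $f$ is then a Laurent polynomial in $u$ with a nonzero root, of multiplicity between $1$ and $\deg\pi<n$. It is not an $n$-th power in $\overline\F_p(\tilde u)$. So $m_1(c)=jd/n$ and $\varepsilon_c<0$. There is at least one such vertex, and \eqref{e:nonzero} follows.

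From now on $n$, $\mathcal P$ and $Y'$ are fixed. Both $\mathcal P$ and $Y'$ are defined over $K$.

\subsection*{Step 3: a formula for the difference of toric ranks}
Let $N$ be squarefree and prime to $pn$. The group $D_{y,N}$ is constant on each cell $c$; call it $D_{c,N}$. For a function $\psi\colon H_N\to\Q$, let $\Av(\psi,D)$ denote its mean on a subgroup $D$, and put
\[
\Lambda_N(\psi)=\sum_c\varepsilon_c\Av(\psi,D_{c,N}).
\]

Let $\sigma\in G_K$, and let $\mathcal M$ be an orbit of $\sigma$ on the set of subgroups of $H_N$. Let $G_F$ be the stabilizer of the set $\mathcal M$ in $G_K$, so that $\sigma\in G_F$. The group $H_N\rtimes G_F$ acts on $\coprod_{M\in\mathcal M}H_N/M$. Through \eqref{e:affine} this defines a finite \'etale cover $W\to Y_F$, which is geometrically $\coprod_{M\in\mathcal M}Y_N/M$. Using the second projection of $\mathcal P$, form
\[
\mathcal C=\mathcal P_F\times_{X_F}(Y'_F\times_{Y_F}W).
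\]
This is finite \'etale over $\mathcal P_F$. So the first projection $\mathcal C\to X_F$ is a smooth proper family of curves. Its fibres at $x_1$ and $x_2$, taken with respect to $\iota$, are
\[
\mathcal C_{x_i}=\coprod_{M\in\mathcal M}C_i\times_Y(Y_N/M).
\]

The monodromy groups of $C_i$ and $Y_N/M$ over $Y$ have coprime orders. So the image of any decomposition group in their product is the product of its two images. The number of points of $C_i\times_Y(Y_N/M)$ above a point of $c$ is therefore $m_i(c)\,[H_N:M+D_{c,N}]$. By (T1), $\mathcal C_{x_i}$ has a semistable model whose dual graph has Euler characteristic
\[
\sum_c(-1)^{\dim c}\,m_i(c)\sum_{M\in\mathcal M}[H_N:M+D_{c,N}].
\]
The two fibres have the same number of connected components, since $\mathcal C$ is smooth and proper over a geometrically connected base. Also $[H_N:M+D]=[H_N:M]\Av(1_M,D)$, where $1_M$ is the indicator function of $M$. All $M\in\mathcal M$ have the same index, say $\nu$. Hence
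\begin{equation}\label{e:diff}
r(\mathcal C_{x_2})-r(\mathcal C_{x_1})=\nu\,\Lambda_N\Bigl(\sum_{M\in\mathcal M}1_M\Bigr).
\end{equation}

Call $\psi$ \emph{$\sigma$-admissible} if it is invariant under $\sigma$ and under multiplication by $(\Z/N)^\times$. By M\"obius inversion, the indicator functions of cyclic subgroups span the $(\Z/N)^\times$-invariant functions. Averaging over powers of $\sigma$ shows that the orbit sums in \eqref{e:diff} span the $\sigma$-admissible functions. We conclude:
\begin{itemize}
\item[$(*)$] If $\Lambda_N(\psi)\ne0$ for some $\sigma$-admissible $\psi$, then there are a finite extension $F/K$ with $\sigma\in G_F$ and a smooth proper family $\mathcal C\to X_F$ with $r(\mathcal C_{x_1})\ne r(\mathcal C_{x_2})$ at the place defined by $\iota$.
\end{itemize}

\subsection*{Step 4: isolating the edge $e_0$}
By Lemma~\ref{l:moves}, Proposition~\ref{p:lines} applies to the lines $a_\ell$. Let $g$ satisfy its conclusion. For each cell $c\not\subset e_0$ we construct a squarefree integer $N_c$ with arbitrarily large prime factors, an element $h_c\in S_{N_c}$, and a $g$-admissible function $\psi_c$ on $H_{N_c}$, such that
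\begin{equation}\label{e:test}
\Av(\psi_c,h_cD_{c,N_c})=0,\qquad \Av(\psi_c,h_ca_{N_c})\neq0 .
\end{equation}

Suppose first that $c$ is a vertex of $\Gamma$ or lies outside $\Gamma$. Then $\dim D_{c,\ell}\ne1$, by (D1), (D3) and Lemma~\ref{l:cover}(i). Take $N_c=\ell$ to be any large prime, $h_c=1$, and $\psi_c=1_{\{0\}}-|D_{c,\ell}|^{-1}$.

Otherwise $c$ lies in an edge of $\Gamma$ other than $e_0$. Then $b_\ell=D_{c,\ell}$ is a line different from $a_\ell$. Let $N_c$ and $h_c$ be given by Proposition~\ref{p:lines}. Let $\psi_c$ be the indicator function of the set of generators of the cyclic groups $g^kh_ca_{N_c}$, $k\in\Z$. These groups and $h_cb_{N_c}$ all have order $N_c$, and $h_cb_{N_c}$ is none of them. So it contains none of their generators, and \eqref{e:test} holds.

There are finitely many cells. Choose the $N_c$ successively so that they are pairwise coprime, with all prime factors greater than $p$, $n$ and $\ell_0$. Put $N=\prod N_c$, and define $\psi=\prod\psi_c$ on $H_N=\bigoplus H_{N_c}$. By (F2) there is an $h\in G_K$ acting as $h_c$ on each $H_{N_c}$. The function $\psi\circ h$ is $h^{-1}gh$-admissible.

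Every subgroup of $H_N$ is the direct sum of its components in the $H_{N_c}$, so the mean of $\psi$ on it is the product of the means of the $\psi_c$. By \eqref{e:test}, the cells not contained in $e_0$ contribute zero to $\Lambda_N(\psi\circ h)$. The cells contained in $e_0$ have $D_{c,N}=a_N$. By \eqref{e:nonzero} and \eqref{e:test},
\[
\Lambda_N(\psi\circ h)=\Bigl(\sum_{c\subset e_0}\varepsilon_c\Bigr)\prod_{c\not\subset e_0}\Av(\psi_c,h_ca_{N_c})\neq0 .
\]
By $(*)$ there is a separating family over a finite extension $F'$ with $h^{-1}gh\in G_{F'}$. Transport it by $h$ to $F=h(F')$, and let $w'$ be the place defined by $\iota\circ h^{-1}$. Then $g\in G_F$, and Theorem~\ref{thmC} is proved. \qed

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}

\begin{proposition}\label{p:proper}
If $X$ is a proper hyperbolic curve and $s,t$ are nonconjugate Selmer sections, then $\Omega=\Omega(s,t)$ is negligible.
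\end{proposition}

\begin{proof}
By (P1) there is a place $w$ at which the model is smooth and $\bar s_w\ne\bar t_w$. Fix a prime $\lambda$ not below $w$. Call a finite extension $F/K$ \emph{separating} if it admits a place $w'\mid w$ and a family $\varphi\colon\mathcal C\to X_F$ as in Theorem~\ref{thmC}, for $x_1=s_w$ and $x_2=t_w$. By that theorem, the countably many groups $G_F$ with $F$ separating cover $G_K$ up to a null set. By Lemma~\ref{l:negl}(c), it suffices to show that $G_F\cap\Lim\Omega$ is null for each separating $F$.

Let $V_1,V_2$ be the representations of $G_F$ obtained by pulling back the lisse sheaf $R^1\varphi_*\Q_\lambda$ along $s$ and $t$. At a place $u$ of $F$, they are the first cohomology groups of the fibres $\mathcal C_{s_u}$ and $\mathcal C_{t_u}$. The family spreads out to a smooth proper family over a smooth proper model of $X_F$, away from finitely many places. So for all but finitely many $u$, both fibres have good reduction, and the characteristic polynomials of Frobenius are those of the fibres at $\bar s_u$ and $\bar t_u$. The toric ranks at $w'$ differ. By Proposition~\ref{p:toric}, the closed set $E\subset G_F$ on which the characteristic polynomials agree is null.

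Let $g\in G_F\cap\Lim\Omega$, and let $U\subset G_F$ be open and normal in $G_K$. Then $gU$ contains a Frobenius element of some $v\in\Omega$, which we can take outside any given finite set. This element lies in $G_F$, so it is a Frobenius element of a place $u\mid v$ of $F$. As $\bar s_u=\bar t_u$, it lies in $E$. Since $E$ is closed, $g\in E$. So $G_F\cap\Lim\Omega$ is null.
\end{proof}

Now let $X$ be any hyperbolic curve, with a Selmer section $s$. Choose a characteristic open subgroup $\Delta_{X'}\subset\Delta_X$ defining a cover of genus at least $2$. The subgroup $\Pi_{X'}=\Delta_{X'}\,s(G_K)$ defines a geometrically connected cover $X'\to X$ over $K$, and $s$ lifts to a section $s'$ of $X'$. A lift of a geometric or cuspidal section to a finite \'etale cover is again geometric or cuspidal, so $s'$ is Selmer. Its image $s^*$ is a Selmer section of the proper hyperbolic curve $\overline{X'}$, with $s^*_v=s'_v$ for all $v$.

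\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{l:negl}(a), there is a closed point $z\in\overline{X'}$ above $Z$ such that $\Omega(s^*,\{z\})$ is not negligible. Let $L$ be its residue field, and let $s_z$ be the section over $L$ given by the tautological $L$-point of $z$. For all but finitely many $v\in\Omega(s^*,\{z\})$, there is a place $u\mid v$ of $L$ with $L_u=K_v$ at which $s^*$ and $s_z$ have the same reduction. By Lemma~\ref{l:negl}(b) and Proposition~\ref{p:proper} over $L$, the sections $s^*|_{G_L}$ and $s_z$ are conjugate.

Take a place $v$ that splits completely in $L$. The $[L:K]$ distinct $K_v$-points of $z$ are all equal to $s^*_v$, so $L=K$. Thus $s_v=z_0$ for every $v$, where $z_0\in Z(K)$ is the image of $z$.

If $z_0$ is a cusp, then $s$ is cuspidal at every place. By (P2) it is cuspidal, and its support is $z_0$. Otherwise $s$ is noncuspidal, and by (P1) it is conjugate to the section of $z_0$.
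\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If one of $s,t$ is cuspidal with support $z$, apply Theorem~\ref{thmB} to the other with $Z=\{z\}$. So assume that both are noncuspidal. By Theorem~\ref{thmB}, the set $\Omega=\Omega(s,t)\smallsetminus\Omega_s$ is not negligible.

The group $G_K$ acts through $t$ on $\Pi_X/\Pi_{X'}$. Let $\prod_jK_j$ be the corresponding finite \'etale $K$-algebra, with each $K_j$ a field. The $j$-th orbit gives a lift of $t|_{G_{K_j}}$ to a Selmer section $t_j$ of $X'_{K_j}$. Let $t_j^*$ be its image on the compactification. If $t_v\in X(K_v)$, then the fibre of $X'$ over $t_v$ is $\coprod_j\coprod_{u\mid v}\Spec K_{j,u}$, and its points are the $t_{j,u}$.

For all but finitely many $v\in\Omega$, the points $s_v$ and $t_v$ are integral on a model of $X$ over which $X'$ extends to a finite \'etale cover. By Hensel's lemma, $t_v$ lifts to a $K_v$-point of $X'$ with the same reduction as $s'_v$. So there are $j$ and $u\mid v$ with $K_{j,u}=K_v$ and $u\in\Omega(s^*|_{G_{K_j}},t_j^*)$. By Lemma~\ref{l:negl}, one of these finitely many sets is not negligible. For this $j$, Proposition~\ref{p:proper} shows that $s^*|_{G_{K_j}}$ and $t_j^*$ are conjugate. Hence $s_v=t_v$ for all $v$, and $s$ and $t$ are conjugate by (P1).
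\end{proof}

\section{Consequences}\label{s:app}

The following statements were known with density one in place of positive upper density; compare \cite[\S6]{Po25}, \cite[Thm.~3.11]{Sto} and \cite[Thm.~A]{BKL}.

\begin{corollary}
Let $\Omega$ be a set of places of $K$ that is not negligible, for instance a set of positive upper density.
\begin{enumerate}
\item[(a)] If the noncuspidal Selmer sections of $X$ have at most $m$ distinct reductions at each $v\in\Omega$, then there are at most $m$ such sections up to conjugacy.
\item[(b)] Let $X$ be proper and $Z\subset X$ finite. Let $(x_v)$ be an adelic point that survives finite descent. If $x_v$ reduces into $Z$ for all $v\in\Omega$, then there is a $z\in Z(K)$ with $x_v=z$ at every finite place.
\item[(c)] Let $K=\Q$, let $S$ be a finite set of primes, and let $\mathcal X/\Z_S$ be a regular $S$-integral model of $X$ in the sense of \cite{BKL}, with $\Xb(\Q)\ne\varnothing$. Suppose that the refined Kim conjecture $\mathcal X(\Z_p)^{\min}_{S,\infty}=\mathcal X(\Z_S)$ holds for all $p\in\Omega\smallsetminus S$. Then every $S$-Selmer section comes from a point of $\mathcal X(\Z_S)$.
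\end{enumerate}
\end{corollary}

Here an $S$-Selmer section is one that is locally geometric everywhere, with integral support outside $S$.

\begin{proof}
(a) Given $m+1$ pairwise nonconjugate such sections $s_i$, the negligible sets $\Omega(s_i,s_j)$, $i\ne j$, would cover $\Omega$.

(b) By Harari--Stix \cite{HS}, $(x_v)$ is the adelic point of a Selmer section. Apply Theorem~\ref{thmB}.

(c) For an $S$-Selmer section $s$ and $p\notin S$, the point $s_p$ lies in the refined Chabauty--Kim locus $\mathcal X(\Z_p)^{\min}_{S,\infty}$ \cite[\S2]{BKL}. Apply Theorem~\ref{thmB} to $Z=\mathcal X(\Z_S)$, which is finite by the theorems of Siegel and Faltings.
\end{proof}

\begin{remark}
Hyperbolicity is needed in Theorem~\ref{thmA}, although the density one statement also holds for elliptic curves \cite[\S3]{Po25}. Let $A/K$ be an elliptic curve without complex multiplication, with a rational point $P$ of infinite order. Consider the class in $\prod_{\ell'}H^1(G_K,T_{\ell'}A)$ whose $\ell$-component is the Kummer class of $P$ and whose other components vanish. It is nonzero. At each $v$ it comes from the pro-$\ell$ component of $P$ in the profinite group $A(K_v)$. This point reduces to zero whenever $A$ has good reduction at $v$ and $\ell$ does not divide the number of points of the reduction. By Serre's open image theorem, such $v$ have density $1-O(1/\ell)$.
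\end{remark}

\begin{remark}
A proof of the $p$-adic section conjecture for proper hyperbolic curves has been announced in \cite{OAI}. We have not used it. It implies that every section of a proper hyperbolic curve over a number field is Selmer. Granting this, Theorem~\ref{thmA} shows that two arbitrary sections of such a curve are conjugate once they are locally conjugate on a set of positive upper density. The density one case is \cite[Thm.~1.1]{Po24}.
\end{remark}

\end{document}
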